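\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\qcat}[1]{\mathscr{#1}}
\newcommand{\from}{\colon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\CofCat}{\mathsf{CofCat}}
\newcommand{\QCat}{\mathsf{QCat}}
\newcommand{\Rex}{\mathsf{Rex}}
\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\Mod}{\mathsf{Mod}}
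\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\nf}{\operatorname{N_f}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Directed Cofibration Categories and the Homotopy Theory\\
of Cocomplete $(\infty,2)$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Finitely cocomplete $(\infty,2)$-categories are shown to have the same homotopy theory as ordinary, unenriched cofibration categories equipped with a class of diagrams that satisfies five elementary axioms. Consequently, such an $(\infty,2)$-category is determined, up to a contractible choice, by its underlying quasicategory and a class of diagrams in its homotopy category, and being an exact $(\infty,2)$-functor is a property of the underlying functor. With $n$ classes of diagrams one obtains presentations of all small $(\infty,n+1)$-categories and of all functors between them.
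\end{abstract}

\section*{Introduction}

Homotopical algebra describes an $(\infty,1)$-category by an ordinary category with a few classes of morphisms. Its axioms mention neither higher cells nor coherence conditions, and yet nothing is lost: Szumi{\l}o \cite{Sz} proved that cofibration categories have the same homotopy theory as finitely cocomplete quasicategories. All higher cells obtained in this way are invertible. We show that this limitation can be removed without giving up the elementary character of the axioms.

In a cofibration category a cylinder is a factorization $X \amalg X \to IX \to X$ whose second morphism is a weak equivalence. We drop this requirement and instead single out a class of such factorizations, which we call a \emph{direction} (Definition~\ref{def:direction}). The main result is the case $n = 1$ of Theorem~\ref{thm:main}.

\begin{theorem*}
Cofibration categories with a direction, together with the exact functors that preserve it, form a fibration category. Its localization is equivalent to the quasicategory of finitely cocomplete $(\infty,2)$-categories and $(\infty,2)$-functors preserving finite colimits.
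\end{theorem*}

A direction is a class of diagrams with four objects and nothing more. It does not include a cylinder functor, a composition of $2$-cells or an interchange law. The main step of the proof (Theorem~\ref{thm:reconstruction}) shows that all of these exist, with all their coherences, in a contractible space of ways. This has consequences that do not mention cofibration categories at all (Corollaries~\ref{cor:discrete} and~\ref{cor:monoidal}).
\begin{itemize}
\item The space of finitely cocomplete $(\infty,2)$-categories with a given underlying quasicategory $\qcat{C}$ is discrete. Each of them is determined by a class of diagrams in the ordinary category $\Ho \qcat{C}$.
\item An exact functor lifts to an exact $(\infty,2)$-functor if and only if it preserves these classes, and then the space of lifts is contractible.
\item The same holds for arbitrary coherent diagrams and for monoidal structures over any $\infty$-operad.
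\end{itemize}

\subsection*{Cylinders and non-invertible cells}

The usual strict presentations of $(\infty,2)$-categories, such as the $\infty$-cosmoi of Riehl and Verity \cite{RV}, take an enrichment as part of the data. By the work of Gepner and Haugseng \cite{GH} and Heine \cite{He1,He2}, an enrichment with tensors can be traded for a coherent action of the base. Once the enrichment is given, weighted limits can be built from conical limits and arrow objects; see Di Liberti and Meadows \cite{DM}. Our question is how to produce the enrichment in the first place.

In strict $2$-category theory it is classical that arrow objects turn $2$-cells into $1$-cells \cite{St}. The closest predecessor of the present paper is the work of Warren \cite{Wa}. He starts from a strict cocategory in a closed monoidal category, determines when it induces a $2$-category structure, and characterizes finite bicompleteness of the result by a lattice structure on the interval. Strict cylinder functors with additional operations are the basis of the $I$-categories of Baues \cite{Ba} and of the directed algebraic topology of Grandis \cite{Gr}. Intervals are also central to To\"en's axiomatization of $(\infty,1)$-categories \cite{To}, where the whole cosimplicial object is given. In the undirected setting, the enrichment that arises from iterated path objects is studied by Cherradi \cite{Ch}.

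Several ideas in our proof come from type theory. Our initial sections express the principle of directed path induction, as in North \cite{No}. The use of connections, and the view of a square as two triangles, follow Riehl and Shulman \cite{RS}, for whom this decomposition is built into the shapes; here it has to be proved. Deriving coherence from the contractibility of spaces of operations is the method of Lumsdaine \cite{Lu} and of van den Berg and Garner \cite{BG}.

\subsection*{New results}

Section~\ref{sec:directed} defines directions, for cofibration categories and for quasicategories, and compares the two notions. Section~\ref{sec:intervals} proves the coherence theorem for an interval in a monoidal quasicategory. Section~\ref{sec:modules} applies it to endofunctors and identifies directed quasicategories with $(\infty,2)$-categories. Section~\ref{sec:main} deduces the main theorem and its consequences. Szumi{\l}o's theorem is used there and is not reproved.

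We treat $n$ compatible directions at once. They present categories enriched in $n$-uple Segal spaces that are complete in each variable, and the case $n = 0$ is the theorem of \cite{Sz}. It follows that every small $(\infty,n+1)$-category, and every space of functors between two of them, is presented by unenriched cofibration categories (Corollary~\ref{cor:all}). For $n \ge 2$ the $(\infty,n+1)$-categories appear as full subcategories, and we do not claim an elementary axiomatization of the finitely cocomplete ones.

Here are our conventions. We write $\Rex$ for the quasicategory of small finitely cocomplete quasicategories and exact (that is, finite colimit preserving) functors. Its tensor product classifies functors that are exact in each variable \cite[\S 4.8.1]{HA}. Let $\F \subseteq \Cat$ be the closure of $[0]$ and $[1]$ under finite colimits. Since $[1] \times [1] \simeq [2] \amalg_{[1]} [2]$, it is closed under products. Thus $\F$ is a commutative algebra in $\Rex$, and $\Ind \F \simeq \Cat$. We put
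\[
  \Mod_n = \Mod_{\F^{\otimes n}}(\Rex).
\]
A \emph{finitely cocomplete $(\infty,2)$-category} is an object of $\Mod_1$, and an \emph{exact $(\infty,2)$-functor} is a morphism of $\Mod_1$. The hom-quasicategories are given by $\Map(K, \Hom(X,Y)) \simeq \Map(K \otimes X, Y)$. See \cite{He1,He2} for the translation into the language of enrichments and weighted colimits. Large categories are regarded as small in a larger universe when necessary.

\section{Directed cofibration categories}
\label{sec:directed}

Cofibration categories, their exact functors, weak equivalences and fibrations are understood as in \cite[\S 1]{Sz}. This is the dual of Brown's notion \cite{Br}, with the ``2 out of 6'' property added. We write $L\cat{C}$ for the quasicategory obtained from $\cat{C}$ by inverting the weak equivalences. Categories of diagrams carry the levelwise structure.

The following facts, and their duals, will be used throughout.
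\begin{itemize}
\item[(F1)] The quasicategory $L\cat{C}$ is finitely cocomplete, and $\cat{C} \to L\cat{C}$ preserves the initial object and pushouts along cofibrations \cite[Proposition 7.5.6]{Ci}. It inverts only the weak equivalences \cite[Theorem 7.2.7]{RB}. For a finite poset $J$ the functor $L(\cat{C}^J) \to \Fun(J, L\cat{C})$ is an equivalence \cite[Theorem 7.6.17]{Ci}.
\item[(F2)] An exact functor of finitely cocomplete quasicategories is an equivalence if it induces one on homotopy categories \cite[Theorem 7.6.10]{Ci}.
\item[(F3)] An exact functor $G$ of cofibration categories induces an equivalence of homotopy categories if and only if it has two approximation properties. (App1): it reflects weak equivalences. (App2): for each $f \from GA \to Y$ there are $g \from A \to B$ and weak equivalences $v \from GB \to Z$ and $w \from Y \to Z$ with $wf = v \circ Gg$. This is due to Cisinski; see \cite[Proposition 1.8]{Sz}.
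\end{itemize}

\subsection{Definitions}

A \emph{precylinder} in a cofibration category is a diagram
\[
\begin{tikzcd}[row sep=small]
  X_0 \arrow[r] & Z \arrow[d] & X_1 \arrow[l] \\
  & X
\end{tikzcd}
\]
in which both composites $X_k \to X$ are weak equivalences. We write it as $(X_0,X_1,Z,X)$, call $X$ its \emph{base}, and denote the indexing poset by $T$. A \emph{retract} is a diagram $A \to B \to A'$ whose composite is a weak equivalence.

Suppose that some precylinders have been declared to be \emph{cylinders}. Consider a morphism of cylinders $(A_0,A_1,IA,A) \to (B_0,B_1,IB,B)$, where $IA$ and $IB$ are merely names of objects, and a morphism $B \to A'$ such that $A \to B \to A'$ is a retract. If
\[
  B_1 \longrightarrow
  \hocolim (A \leftarrow IA \to IB \leftarrow B_0 \to A')
\]
is a weak equivalence, then we call this retract, and every weakly equivalent one, \emph{initial}. The homotopy colimit is computed by two factorizations and two pushouts. \emph{Terminal} retracts are defined by exchanging $B_0$ and $B_1$. The example to keep in mind is a functor $A \to B$ with a right adjoint retraction.

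\begin{definition}\label{def:direction}
A \emph{direction} on a cofibration category $\cat{C}$ is a class of precylinders, called cylinders, with the following properties.
\begin{itemize}
\item[(D1)] The initial precylinder is a cylinder. A precylinder weakly equivalent to a cylinder is a cylinder. A pushout of cylinders along a levelwise cofibration is a cylinder.
\item[(D2)] A morphism of cylinders that is a weak equivalence on bases is a levelwise weak equivalence.
\item[(D3)] Given a cylinder with base $X$ and a morphism $f \from X \to Y$, there is a weak equivalence $w \from Y \to Y'$ such that $wf$ extends to a morphism from the given cylinder to a cylinder with base $Y'$.
\item[(D4)] Let $(X_0,X_1,Z,X)$ and $(X_1,X_2,Z',X)$ be cylinders that induce the same morphism $X_1 \to X$, with $X_1 \to Z'$ a cofibration. Then the retract $X_0 \to Z \amalg_{X_1} Z' \to X$ is initial and the retract $X_2 \to Z \amalg_{X_1} Z' \to X$ is terminal.
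\item[(D5)] If $(X_0,X_1,Z,X)$ is a precylinder and both retracts $X_k \to Z \to X$ are initial, then the two resulting morphisms $X \to Z$ of $\Ho \cat{C}$ are equal.
\end{itemize}
An \emph{$n$-fold direction} is a sequence of $n$ directions, whose members we call $j$-cylinders for $1 \le j \le n$, subject to one more condition.
\begin{itemize}
\item[(D6)] Let $k < j$. If all rows of a diagram $T \times T \to \cat{C}$ are $j$-cylinders and the column of their bases is a $k$-cylinder, then all its columns are $k$-cylinders.
\end{itemize}
An exact functor is \emph{directed} if it preserves $j$-cylinders for every $j$. The category of small $n$-fold directed cofibration categories and directed functors is denoted by $\CofCat_n$.
\end{definition}

\begin{example}
The precylinders that consist of weak equivalences form a direction on any cofibration category. It corresponds to the $(\infty,2)$-category with only invertible $2$-cells. Exchanging the two ends of all cylinders turns a direction into another one.

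For a model category enriched over the Joyal model structure, the precylinders weakly equivalent to $(X,X,\Delta[1] \otimes X,X)$ form a direction on the cofibrant objects, by Propositions~\ref{prop:translation} and~\ref{prop:modules-directed}. Thus simplicial sets with categorical equivalences carry at least three directions.
\end{example}

\subsection{Directions on quasicategories}

Let $\qcat{C}$ be a finitely cocomplete quasicategory. Precylinders in $\qcat{C}$ are defined as above. A precylinder with base $X$ is the same as a morphism $r \from Z \to X$ with two sections, where a section $s$ always comes with a homotopy $rs \simeq \id$.

Let $\Cyl \qcat{C}$ be a replete full subcategory of precylinders that is closed under finite colimits and for which the base functor $\Cyl \qcat{C} \to \qcat{C}$ is an equivalence. An inverse provides an exact functor $I \from \qcat{C} \to \qcat{C}$ and a transformation $p \from I \to \id$ with sections $i_0$ and $i_1$. We call a section $s$ of $r \from Z \to X$ \emph{initial} if $i_1$ induces an equivalence
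\begin{equation}\label{eq:cone}
  Z \longrightarrow
  \colim \bigl( X \xleftarrow{p} IX \xrightarrow{Is} IZ
    \xleftarrow{i_0} Z \xrightarrow{r} X \bigr).
\end{equation}
We call it \emph{terminal} if the same holds with $i_0$ and $i_1$ exchanged.

\begin{definition}
Such a subcategory $\Cyl \qcat{C}$ is a \emph{direction} on $\qcat{C}$ if
\begin{itemize}
\item[(D4)] for each $X$, the first section of $IX \amalg_X IX \to X$ (glued end to end) is initial and the last one is terminal;
\item[(D5)] any two initial sections of a morphism are equal in $\Ho \qcat{C}$.
\end{itemize}
An \emph{$n$-fold direction} is a sequence of $n$ directions such that the cylinder functor of the $j$th one preserves $k$-cylinders for $k < j$. The quasicategory $\Dir_n$ has the $n$-fold directed quasicategories as objects. Its mapping spaces consist of those components of the mapping spaces of $\Rex$ that contain directed functors.
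\end{definition}

\begin{proposition}\label{prop:translation}
The $n$-fold directions on a cofibration category $\cat{C}$ correspond bijectively to those on $L\cat{C}$. An exact functor $G$ is directed if and only if $LG$ is.
\end{proposition}

\begin{proof}
By (F1), classes of precylinders in $\cat{C}$ that are closed under weak equivalences correspond to replete classes of precylinders in $L\cat{C}$, compatibly with exact functors. Every span of precylinders in $L\cat{C}$ is represented by a strict span with one leg a cofibration. So (D1) corresponds to closure under finite colimits.

Assume (D1). The cylinders then form a cofibration category $\Cyl \cat{C} \subseteq \cat{C}^T$. The functor $\Ho \Cyl \cat{C} \to \Ho(\cat{C}^T)$ is fully faithful by the calculus of fractions \cite[Theorem 1.4]{Sz}, since all objects that occur in fractions and left homotopies between cylinders are cylinders. Hence $\Ho \Cyl \cat{C} \simeq \Ho \Cyl(L\cat{C})$. For the base functor $\Cyl \cat{C} \to \cat{C}$, axiom (D2) is (App1). Axiom (D3) is equivalent to (App2), because the base of a cylinder may be changed along a weak equivalence out of it. By (F2) and (F3), these two axioms hold exactly when $\Cyl(L\cat{C}) \to L\cat{C}$ is an equivalence.

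Assume this as well. Then every diagram of cylinders in $L\cat{C}$ is equivalent to the result of applying the cylinder functor to its diagram of bases. The definitions of initial and terminal retracts and the axioms (D4)--(D6) concern diagrams over finite posets. By (F1) all such diagrams in $L\cat{C}$ come from $\cat{C}$ up to equivalence. Hence these conditions agree with their counterparts in $L\cat{C}$.
\end{proof}

\begin{lemma}\label{lem:sections}
If two sections $s$ and $s'$ of a morphism $r \from Z \to X$ in a quasicategory are homotopic as morphisms, then they are homotopic as sections.
\end{lemma}

\begin{proof}
The space of sections is the fiber of $\Map(X,Z) \to \Map(X,X)$ over the identity. Composition with $s$ splits this map, so it is surjective on fundamental groups at $s$. The claim follows from the long exact sequence.
\end{proof}

\section{Directed intervals}
\label{sec:intervals}

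In this section $\qcat{V}$ is a presentably monoidal quasicategory with unit $\one$. No symmetry is assumed, since in the application the tensor product is composition of functors. We work in the slice $\qcat{W} = \qcat{V}_{/\one}$. It is again presentably monoidal, and its unit $*$ is terminal.

\subsection{Initial points}

An \emph{interval} is an object $I \in \qcat{W}$ with two points $0, 1 \from * \to I$, that is, a precylinder in $\qcat{V}$ with base $\one$. We write $I_m = I \amalg_* \dots \amalg_* I$ for $m$ copies of $I$ glued end to end. It has vertices $0, \dots, m$, and $I_0 = *$.

Let $\qcat{N}$ be a presentable left $\qcat{W}$-module, for example $\qcat{W}$ itself. For $Y \in \qcat{N}$ we have $i_0, i_1 \from Y \to I \otimes Y$ and $p \from I \otimes Y \to Y$. A \emph{deformation} from $f$ to $g$ is a morphism $I \otimes Y \to Z$ together with homotopies from its two ends to $f$ and $g$. It is \emph{constant} if its underlying morphism factors through $p$. The word ``homotopy'' is reserved for paths in mapping spaces. Deformations between points $a, b \from * \to Z$ in $\qcat{W}$ are called \emph{arrows}, and they form a space $Z(a,b)$.

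The quasicategory $\qcat{W}_*$ of pointed objects is presentably monoidal under the smash product, and $\qcat{N}_*$ is a module over it. (Both are obtained by tensoring with pointed spaces \cite[\S 4.8]{HA}.) Give $I$ the base point $0$ and let $\eta \from S^0 \to I$ classify the point $1$. We call the base point of $Z \in \qcat{N}_*$ \emph{initial} if
\[
  \eta_Z = \eta \wedge Z \from Z \longrightarrow I \wedge Z
\]
is an equivalence. The target is obtained from $I \otimes Z$ by collapsing the end $0$ and the cylinder on the base point, so this is condition~\eqref{eq:cone}. \emph{Terminal} points are defined by exchanging $0$ and $1$.

\begin{definition}
An interval $I$ is \emph{directed} if
\begin{itemize}
\item[(I1)] for $Y = *$ and for $Y = I$, every endomorphism of the precylinder $I \otimes Y$ that is the identity on the base is an equivalence;
\item[(I2)] the vertex $0$ of $I_2$ is initial and the vertex $2$ is terminal.
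\end{itemize}
\end{definition}

For the rest of the section we fix a directed interval. The definition is symmetric in $0$ and $1$, so every statement below has a dual. A \emph{contraction} of a pointed object $Z$ is a retraction of $\eta_Z$, that is, a pointed deformation from the constant morphism to the identity.

\begin{lemma}\label{lem:initial}
\leavevmode
\begin{enumerate}
\item The base point of $Z \in \qcat{N}_*$ is initial if and only if $Z$ has a contraction. Such objects are closed under colimits in $\qcat{N}_*$ and include all $I \wedge Y$.
\item If the base point of $Z$ is initial, then for every $g \from X \to Z$ in $\qcat{N}$ the space of deformations from the constant morphism to $g$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
The pointed object $I$ is a retract of $I_2$, so $\eta \wedge I \from I \to I \wedge I$ is an equivalence by (I2). The morphisms $\eta \wedge I$ and $I \wedge \eta$ agree on $S^0$. Hence $(\eta \wedge I)^{-1}(I \wedge \eta)$ is an endomorphism of $I$ that fixes both vertices, and it is an equivalence by (I1). So $I \wedge \eta$ is an equivalence too.

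By \cite[Proposition 5.2.7.4]{HTT}, the transformation $\eta$ exhibits $I \wedge -$ as a localization of $\qcat{N}_*$, whose local objects are those with initial base point. Local objects are closed under retracts, and also under colimits because $I \wedge -$ preserves them. This gives (1). The space in (2) is a fiber of the equivalence $\Map_*(I \wedge X_+, Z) \to \Map_*(X_+, Z)$.
\end{proof}

In particular $I(0,1)$ and $I_2(0,2)$ are contractible. Choose an arrow $d \from I \to I_2$ from $0$ to $2$. We compose two consecutive deformations by gluing them to a morphism $I_2 \otimes Y \to Z$ and restricting along $d \otimes Y$. Pointed deformations are composed in the same way. This operation is natural in $Z$. A composite of constant deformations is constant, since the glued morphism factors through $Y$.

Let $e_1, e_2 \from I \to I_2$ be the two edges and let $q_1, q_2 \from I_2 \to I$ be their retractions, which collapse the other edge. Since $I(0,1)$ is contractible, $q_1 d \simeq \id \simeq q_2 d$ relative to the vertices. Therefore composition with a constant arrow, on either side, is an equivalence of spaces of arrows. Associativity will not be needed.

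\subsection{Arrows in products of intervals}

\begin{lemma}\label{lem:corner}
The vertex $(0,0)$ of $I \otimes I$ is initial.
\end{lemma}

\begin{proof}
Let $c \from I \otimes I \to I$ be a contraction of $I$, and let $p \from I \otimes I \to I$ be the projection to the second factor. Then $i_0 \circ c \circ (I \otimes p)$ is a pointed deformation from the constant endomorphism of $I \otimes I$ to $i_0 p$. Also $c \otimes I$ is a pointed deformation from $i_0 p$ to the identity. Their composite is a contraction.
\end{proof}

A deformation $\varepsilon \from I \otimes B \to B'$ from $f$ to $g$ gives an arrow $\varepsilon_b \in B'(fb,gb)$ for each point $b$ of $B$. The two maps
\begin{equation}\label{eq:naturality}
  \beta \mapsto \varepsilon_{b'} \circ f\beta
  \qquad\text{and}\qquad
  \beta \mapsto g\beta \circ \varepsilon_b
\end{equation}
from $B(b,b')$ to $B'(fb,gb')$ are homotopic. Indeed, they are obtained by applying $\varepsilon \circ (I \otimes \beta)$ to the two composites along the boundary of $I \otimes I$. These are arrows from $(0,0)$ to $(1,1)$, and the space of such arrows is contractible by Lemmas~\ref{lem:initial} and~\ref{lem:corner}.

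\begin{lemma}\label{lem:adjunction}
Let $s \from A \to B$ and $r \from B \to A$ be morphisms of $\qcat{W}$ with $rs \simeq \id$. Let $\varepsilon$ be a deformation from $sr$ to $\id$ such that $r\varepsilon$ and $\varepsilon \circ (I \otimes s)$ are constant. Then $r \from B(sa,b) \to A(rsa,rb)$ is an equivalence for all points $a$ and $b$.
\end{lemma}

\begin{proof}
Consider the maps
\[
  B(sa,b) \xrightarrow{r} A(rsa,rb) \xrightarrow{h} B(srsa,b)
  \xrightarrow{r} A(rsrsa,rb),
\]
where $h(\alpha) = \varepsilon_b \circ s\alpha$. By \eqref{eq:naturality}, the composite of the first two is homotopic to composition with the constant arrow $\varepsilon_{sa}$. The composite of the last two applies the equivalence $rs$ and then composes with the constant arrow $r\varepsilon_b$. Both composites are equivalences, and so all three maps are.
\end{proof}

The lemma applies to the inclusion $s \from I_{m-1} \to I_m$ of the first $m-1$ edges and the retraction $r$ that collapses the last edge. The required deformation $\kappa_m$ is glued from the constant deformation of $I_{m-1}$ and a contraction of the last edge. The hypotheses remain true after tensoring on the right with any object.

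For a poset $Q = [m_1] \times \dots \times [m_k]$ put $I_Q = I_{m_1} \otimes \dots \otimes I_{m_k}$. Each element of $Q$ determines a vertex of $I_Q$.

\begin{lemma}\label{lem:arrows}
If $a \le b$ in $Q$, then $I_Q(a,b)$ is contractible.
\end{lemma}

\begin{proof}
We use induction on $k + m_1 + \dots + m_k$. For $k = 0$ the object $I_Q$ is terminal. Otherwise write $I_Q = I_m \otimes W$, $a = (a_1,a')$ and $b = (b_1,b')$. If $m = 0$, the first factor can be dropped.

If $a_1 < m$, then Lemma~\ref{lem:adjunction} identifies $I_Q(a,b)$ with the space of arrows in $I_{m-1} \otimes W$ from $a$ to $(\min(b_1,m-1),b')$. If $a_1 = m > 0$, then $b_1 = m$. The dual of Lemma~\ref{lem:adjunction}, applied to the collapse of the first edge, identifies $I_Q(a,b)$ with the space of arrows in $I_{m-1} \otimes W$ from $(m-1,a')$ to $(m-1,b')$. In both cases the inductive hypothesis applies.
\end{proof}

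\subsection{The square}

The next lemma is the source of the interchange law. Let $u \from I_2 \to I \otimes I$ be the path through $(0,0)$, $(0,1)$, $(1,1)$, and let $v$ be the path through $(0,0)$, $(1,0)$, $(1,1)$. By Lemma~\ref{lem:corner} we have $ud \simeq vd$ relative to the vertices. So $u$ and $v$ define a morphism
\[
  \psi \from S = I_2 \amalg_I I_2 \longrightarrow I \otimes I
\]
under the four vertices, where the pushout is taken along $d$ on both sides.

\begin{lemma}\label{lem:square}
The morphism $\psi$ is an equivalence.
\end{lemma}

\begin{proof}
Regard $I \otimes I$ as the precylinder on its second factor. Then
\[
  u e_1 \simeq i_0, \qquad v e_2 \simeq i_1, \qquad
  p u \simeq q_1, \qquad p v \simeq q_2 .
\]
The deformation $\alpha = \kappa_2 \circ (I \otimes d)$ goes from $e_1 q_1 d \simeq e_1$ to $d$, and $q_1 \alpha$ is constant. Dually, there is a deformation $\beta$ from $d$ to $e_2$ such that $q_2 \beta$ is constant. Place $\alpha$ in the first copy of $I_2$ in $S$ and $\beta$ in the second. They become consecutive, and we let $\varphi \from I \otimes I \to S$ be their composite.

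The endomorphism $\chi = \psi\varphi$ satisfies $\chi i_0 \simeq i_0$ and $\chi i_1 \simeq i_1$. The deformation $p\chi$ is a composite of $q_1\alpha$ and $q_2\beta$, so it is constant. Its source is homotopic to the identity, so $p\chi \simeq p$. Choose such a homotopy. By Lemma~\ref{lem:sections}, the sections $\chi i_k$ and $i_k$ of $p$ are homotopic as sections. Thus $\chi$ underlies an endomorphism of the precylinder over the identity of the base, and it is an equivalence by (I1).

By Lemma~\ref{lem:initial}(1) and its dual, the first vertex $0$ of $S$ is initial and the last vertex $2$ is terminal. Call the middle vertices $1$ and $1'$. The space of endomorphisms of $S$ under the four vertices is
\[
  \bigl( S(0,1) \times S(1,2) \bigr) \times_{S(0,2)}
  \bigl( S(0,1') \times S(1',2) \bigr),
\]
which is contractible by Lemma~\ref{lem:initial}(2). The morphism $\varphi\psi$ preserves each vertex up to homotopy, so $\varphi\psi \simeq \id$. Hence $\psi$ has both a left and a right inverse.
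\end{proof}

\subsection{Coherence}

Let $\cat{D}$ be the category of posets isomorphic to some $[m_1] \times \dots \times [m_k]$ and of all monotone maps, with the cartesian product. Sending a poset $P$ to the coproduct $P^\delta$ of copies of $*$ indexed by its elements is a monoidal functor $\cat{D} \to \qcat{W}$. Form the monoidal quasicategory
\[
  \qcat{M} = \cat{D} \times_{\qcat{W}} \Fun([1],\qcat{W}),
\]
whose objects are pairs $(P, P^\delta \to Z)$. Let $\qcat{M}^0$ be the full monoidal subcategory of objects equivalent to some $(Q, Q^\delta \to I_Q)$.

Call a square in $\qcat{M}$ a \emph{gluing square} if its image in $\Fun([1],\qcat{W})$ is a pushout. Gluing squares are preserved by tensoring with an object on either side. The decompositions
\begin{equation}\label{eq:gluing}
  I_m \simeq I_{m-1} \amalg_* I
  \qquad\text{and}\qquad
  I \otimes I \simeq I_2 \amalg_I I_2
\end{equation}
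are gluing squares in $\qcat{M}^0$, the second by Lemma~\ref{lem:square}. They lie over the evident decompositions of $[m]$ and $[1] \times [1]$.

\begin{proposition}\label{prop:contractible}
The projection $\qcat{M}^0 \to \cat{D}$ is an equivalence.
\end{proposition}

\begin{proof}
It is essentially surjective. Call $(P, P^\delta \to Z)$ \emph{good} if, for every $Q = [m_1] \times \dots \times [m_k]$ and every monotone $f \from P \to Q$, the space of morphisms $Z \to I_Q$ that extend $f$ on vertices is contractible. These spaces are the fibers of the projection on mapping spaces. So we must show that every $I_P$ is good. If the span of a gluing square consists of good objects, then the fourth corner is good, since its spaces of extensions are pullbacks of contractible spaces.

We use induction on the number of factors of $P$. With no factors there is nothing to prove. Tensoring the first square of \eqref{eq:gluing} with the other factors reduces the claim to the case where all factors equal $[1]$, because the object along which we glue has fewer factors. The case of a single factor $[1]$ is Lemma~\ref{lem:arrows}. Otherwise $I_P = I \otimes I \otimes W$. The second square of \eqref{eq:gluing} glues this from $I_2 \otimes W$ and $I \otimes W$, which have fewer factors.
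\end{proof}

Let $\Seg$ be the quasicategory of Segal spaces, not necessarily complete. It is the localization of $\PSh(\Delta)$ at the spine inclusions, and this localization is compatible with products \cite[Theorem 7.1]{Re}.

\begin{theorem}\label{thm:coherence}
Let $I$ be a directed interval in $\qcat{V}$. The space of colimit preserving monoidal functors $\Seg \to \qcat{V}$ that carry $\Delta[1]$ to an interval equivalent to $I$ is contractible.
\end{theorem}

\begin{proof}
Let $j \from \Delta \to \cat{D}$ be the inclusion. It is fully faithful, so $j^* \from \PSh(\cat{D}) \to \PSh(\Delta)$ is a localization that preserves products. Hence $\Seg$ is a monoidal localization of $\PSh(\cat{D})$. The product on $\PSh(\cat{D})$ is the Day convolution. By the universal properties of these constructions \cite[\S\S 4.1.7 and 4.8.1]{HA}, restriction identifies the space of colimit preserving monoidal functors $\Seg \to \qcat{V}$ with a union of components of the space of monoidal functors $\cat{D} \to \qcat{V}$. These are the functors whose extension to $\PSh(\cat{D})$ factors through $\Seg$.

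\emph{Uniqueness.} Let $\Phi$ be as in the statement. Since the unit of $\Seg$ is terminal, $\Phi$ lifts canonically to $\qcat{W}$. Applying it to the inclusions of vertices $P^\delta \to P$ gives a monoidal section of $\qcat{M} \to \cat{D}$. This section lands in $\qcat{M}^0$, because $\Phi([m]) \simeq I_m$ compatibly with vertices and $\Phi$ is monoidal. The construction is natural in $\Phi$, and the section determines $\Phi|\cat{D}$. So on the space in the statement, the above inclusion of components factors through the space of monoidal sections of $\qcat{M}^0 \to \cat{D}$. The latter is contractible by Proposition~\ref{prop:contractible}. Hence our space is empty or contractible.

\emph{Existence.} A monoidal inverse of $\qcat{M}^0 \to \cat{D}$ yields a monoidal functor $\cat{D} \to \qcat{W}$ that takes $[1]$ with its vertices to $I$. Let $\Phi \from \PSh(\cat{D}) \to \qcat{W}$ be its extension and put $\Psi = \Phi j_!$. The decompositions of $[m]$ and $[1] \times [1]$ in $\cat{D}$ have essentially unique lifts to $\qcat{M}^0$, namely \eqref{eq:gluing}. So $\Phi$ takes them to pushouts. In particular $\Psi$ inverts the spine inclusions and factors through $\Seg$.

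Consider the natural morphism $\Psi(K \times K') \to \Psi K \otimes \Psi K'$ induced by $j_!(K \times K') \to j_! K \times j_! K'$. In each variable, both sides preserve colimits and factor through $\Seg$, which is generated under colimits by $\Delta[0]$ and $\Delta[1]$. The morphism is an equivalence if $K$ or $K'$ is $\Delta[0]$. By the previous paragraph it is one if $K = K' = \Delta[1]$. So it is always an equivalence.

It follows that $\Phi$ inverts the counit $j_! j^* P \to P$ for all $P \in \cat{D}$. Since $j_! j^*$ preserves colimits, the same holds for all presheaves. Therefore $\Phi \simeq \Psi j^*$ factors through $\Seg$, and we compose it with $\qcat{W} \to \qcat{V}$.
\end{proof}

\section{Directions and module structures}
\label{sec:modules}

We now compare $\Mod_n$ with $\Dir_n$, beginning with $n = 1$.

\subsection{The direction of a module}

\begin{proposition}\label{prop:modules-directed}
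Let $\qcat{C}$ be an $\F$-module in $\Rex$. The precylinders equivalent to those of the form $(X, X, [1] \otimes X, X)$ constitute a direction on $\qcat{C}$.
\end{proposition}

\begin{proof}
We first check that $[1]$ is a directed interval in $\Cat$. Condition (I1) holds because $[1]$ and $[1] \times [1]$ are posets whose elements all lie in the two ends. For (I2), let $K$ be a category with an initial object $k$. For any quasicategory $\qcat{A}$, the fiber of $\Map([1] \wedge K, \qcat{A}) \to \Map(K, \qcat{A})$ over a functor $G$ is the space of cones over $G$ with a trivialization of the component at $k$. This is a fiber of the equivalence $\qcat{A}_{/G} \to \qcat{A}_{/Gk}$, so it is contractible. Thus $K \to [1] \wedge K$ is an equivalence. Apply this and its dual to $K = [2]$.

For $Y \in \qcat{C}$ we may therefore use Lemma~\ref{lem:initial} in the $\Cat$-module $(\Ind \qcat{C})_{/Y}$. By part (1), the section $i_0$ of $[1] \otimes Y \to Y$ is initial. Given $f \from X \to Y$, part (2) shows that the space of morphisms $[1] \otimes X \to [1] \otimes Y$ over $Y$ with ends $i_0 f$ and $i_1 f$ is contractible. So the exact functor that sends $X$ to the precylinder $[1] \otimes X$ is fully faithful. Its essential image is thus closed under finite colimits, and the base functor on it is an equivalence.

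Axiom (D4) follows by tensoring (I2) with $X$. For (D5), let $r \from Z \to X$ be a morphism. The functor $K \mapsto \Map_{/X}(K \otimes X, Z)$ takes colimits in $\Cat$ to limits, so it is represented by a quasicategory $\qcat{H}$. Its space of objects is the space of sections of $r$. By Lemma~\ref{lem:initial}(2) an initial section is an initial object of $\qcat{H}$, and any two initial objects are equivalent.
\end{proof}

Module maps preserve these cylinders. We obtain a functor $\Mod_1 \to \Dir_1$ over $\Rex$.

\subsection{Reconstruction}

\begin{theorem}\label{thm:reconstruction}
The functor $\Mod_1 \to \Dir_1$ is an equivalence.
\end{theorem}

\begin{proof}
It suffices to show that it induces equivalences on the spaces of $J$-shaped diagrams for $J = [0]$ and $J = [1]$. We compare the fibers of these spaces over a diagram $\qcat{C}_\bullet \from J \to \Rex$. For $\Dir_1$ the fiber is the set of choices of directions on the $\qcat{C}_j$ for which the transition functor is directed.

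Let $\qcat{E} = \End(\qcat{C}_\bullet)$ be the endomorphism algebra of $\qcat{C}_\bullet$ for the action of $\Rex$ on $\Fun(J,\Rex)$. Its objects are compatible families of exact endofunctors, and its tensor product is composition. The evaluations $\qcat{E} \to \qcat{C}_j$ at objects $X \in \qcat{C}_j$ are exact and jointly conservative. By \cite[\S 4.7.1]{HA}, the fiber for $\Mod_1$ is the space of exact monoidal functors $\F \to \qcat{E}$. Put $\qcat{V} = \Ind \qcat{E}$. Equivalently, this fiber is the space of colimit preserving monoidal functors $\Cat \to \qcat{V}$ that take $[1]$ into $\qcat{E}$.

Fix compatible directions on $\qcat{C}_\bullet$. We must show that the space of module structures that induce them is contractible. The base functor $\Cyl \qcat{C}_\bullet \to \qcat{C}_\bullet$ is an equivalence in $\Fun(J,\Rex)$, so its space of sections is contractible. A section is precisely an interval in $\qcat{E}$ whose values are cylinders. Call this interval $I$. A module structure induces the given directions if and only if it takes $[1]$ to an interval equivalent to $I$.

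The interval $I$ is directed, since (I1) and (I2) can be checked after evaluation at each $X$. There (I1) says that an endomorphism of a cylinder over the identity of its base is an equivalence, and (I2) is (D4). By Theorem~\ref{thm:coherence}, there is a contractible space of colimit preserving monoidal functors $\Phi \from \Seg \to \qcat{V}$ with $\Phi(\Delta[1]) \simeq I$ as intervals.

Let $E$ be the nerve of the free isomorphism. Then $\Cat$ is the localization of $\Seg$ at $E \to \Delta[0]$, and this localization is compatible with products \cite[Theorem 7.2]{Re}. So it remains to prove that $\Phi(E) \to \one$ is an equivalence.

For a Segal space $W$, the map $\Map(E,W) \to W_1$ is the inclusion of the components of invertible arrows \cite[Theorem 6.2]{Re}. Hence $\Delta[1] \to E$ is an epimorphism in $\Seg$. The same subspace is corepresented by the finite simplicial set obtained from $\Delta[3]$ by collapsing the edges $02$ and $13$. Indeed, that simplicial set classifies arrows with a left and a right inverse, and an invertible arrow has a contractible space of each. Hence $\Phi(E)$ lies in $\qcat{E}$.

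For either vertex of $E$ there is a pointed simplicial map $\Delta[1] \times E \to E$ from the constant map to the identity, since maps into $E$ can be prescribed arbitrarily on vertices. As $\Phi$ is monoidal, Lemma~\ref{lem:initial}(1) shows that both vertices of $\Phi(E)$ are initial.

Now evaluate at $X \in \qcat{C}_j$. We obtain a morphism $r \from Z \to X$ with two initial sections $s_0$ and $s_1$, and a deformation $e \from IX \to Z$ over $X$ from $s_0$ to $s_1$. The morphism $e$ is an epimorphism, because exact functors preserve epimorphisms. By (D5) and Lemma~\ref{lem:sections}, $s_0$ and $s_1$ are homotopic as sections. Apply Lemma~\ref{lem:initial}(2) in the module $(\Ind \qcat{C}_j)_{/X}$. It shows that $e$ is homotopic to the constant deformation $s_0 p \simeq s_0 r e$. Since $e$ is an epimorphism, $s_0 r \simeq \id_Z$. So $r$ is an equivalence, as required.
\end{proof}

\begin{remark}
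The same proof applies to presentable quasicategories and colimit preserving functors, with cylinders required to be closed under small colimits. In that case $\qcat{E}$ is already presentable and one takes $\qcat{V} = \qcat{E}$. The result identifies presentable $\Cat$-modules with directed presentable quasicategories.
\end{remark}

\subsection{Several directions}

An $\F^{\otimes n}$-module has $n$ commuting actions of $\F$. Their directions form an $n$-fold direction.

\begin{theorem}\label{thm:several}
For every $n \ge 0$ the functor $\Mod_n \to \Dir_n$ is an equivalence. Moreover, for $\qcat{C}, \qcat{D} \in \Mod_n$ the quasicategory of module maps $\qcat{C} \to \qcat{D}$ is the full subcategory of $\Fun(\qcat{C},\qcat{D})$ spanned by the directed functors.
\end{theorem}

\begin{proof}
For each $n$ the second claim follows from the first. Indeed, transformations of module maps are module maps into $\Fun([1],\qcat{D})$. The cylinders of this module are the pointwise ones, so a functor into it is directed exactly when its two components are.

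We prove the first claim by induction, the case $n = 0$ being trivial. An object of $\Mod_n$ is an $\F$-module in $\Mod_{n-1}$. As before, we compare fibers over a diagram $\qcat{C}_\bullet \from J \to \Mod_{n-1} \simeq \Dir_{n-1}$ with $J = [0]$ or $[1]$. By the second claim for $n-1$, the endomorphism algebra $\qcat{E}'$ of this diagram is a full monoidal subcategory of the endomorphism algebra $\qcat{E}$ of the underlying diagram in $\Rex$. It consists of the endofunctors that preserve the first $n-1$ directions, and it is closed under finite colimits.

An exact monoidal functor $\F \to \qcat{E}'$ is therefore the same as an exact monoidal functor $\F \to \qcat{E}$ that takes $[1]$ into $\qcat{E}'$. By Theorem~\ref{thm:reconstruction}, the space of these is the set of compatible directions on $\qcat{C}_\bullet$ whose cylinder functors preserve the first $n-1$ directions. This set is the fiber for $\Dir_n$.
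\end{proof}

\section{The homotopy theory of directed\\cofibration categories}
\label{sec:main}

We combine Theorem~\ref{thm:several} with the undirected comparison, which reads as follows. The category $\CofCat$ of small cofibration categories and the category $\QCat$ of small finitely cocomplete quasicategories, both with exact functors, are fibration categories \cite[Theorems 1.14 and 2.17]{Sz}. The quasicategory of frames $\nf \from \CofCat \to \QCat$ is an exact functor that induces an equivalence of homotopy categories \cite[Theorems 3.3 and 4.11]{Sz}. Kapulkin and Szumi{\l}o \cite{KS} showed that $\nf \cat{C} \simeq L\cat{C}$ naturally in $\cat{C}$.

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
For every $n \ge 0$, the category $\CofCat_n$ is a fibration category whose weak equivalences and fibrations are those of the underlying exact functors. The assignment $\cat{C} \mapsto \nf \cat{C}$ induces an equivalence
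\[
  L(\CofCat_n) \simeq \Mod_n .
\]
\end{theorem}

\begin{proof}
Let $\QCat_n$ be the ordinary category of $n$-fold directed quasicategories and directed functors, with weak equivalences and fibrations inherited from $\QCat$. By Proposition~\ref{prop:translation}, $\nf$ lifts to a functor $\CofCat_n \to \QCat_n$. In both settings an $n$-fold direction can be transported uniquely along a weak equivalence, forwards or backwards.

We verify the axioms of a fibration category for $\CofCat_n$ and $\QCat_n$ together. The terminal object has a unique $n$-fold direction, and every functor to it is directed. To factor a directed functor, factor the underlying exact functor as a weak equivalence followed by a fibration and transport the directions to the middle object. The fibration is directed, since each cylinder in its source is weakly equivalent to the image of a cylinder under the first functor.

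Next consider a pullback of directed functors along a fibration, formed in $\CofCat$ or $\QCat$. It gives a pullback in $\Rex$; for $\CofCat$ this uses the exactness of $\nf$. The functor $\Dir_n \simeq \Mod_n \to \Rex$ creates limits. So the pullback carries an $n$-fold direction such that an exact functor into it is directed exactly when its two components are. It is therefore a pullback of directed objects. The remaining axioms concern only the underlying functors.

These descriptions show that $\nf \from \CofCat_n \to \QCat_n$ is exact. It reflects weak equivalences, since it does so for $n = 0$. To verify the dual of (App2), let $\qcat{D} \to \nf \cat{C}$ be a directed functor. By the case $n = 0$ and (F3), there are an exact functor $G \from \cat{C}' \to \cat{C}$ and a commutative square
\[
\begin{tikzcd}
  \qcat{D}' \arrow[r,"\sim"] \arrow[d,"\sim"'] &
  \nf \cat{C}' \arrow[d,"\nf G"] \\
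  \qcat{D} \arrow[r] & \nf \cat{C}
\end{tikzcd}
\]
in $\QCat$. Transport the directions of $\qcat{D}$ to $\qcat{D}'$ and then to $\cat{C}'$. The square shows that $G$ is directed, so the square lies in $\QCat_n$. By (F2) and (F3), $\nf$ induces an equivalence $L(\CofCat_n) \simeq L(\QCat_n)$.

Finally, $\QCat_n$ underlies a category enriched in Kan complexes, namely the complexes of directed functors and natural equivalences. Its homotopy coherent nerve is $\Dir_n$, and the weak equivalences become invertible there. The edges of the complex of functors into $\qcat{D}$ are represented by the full subcategory of $\Fun(\Delta[1],\qcat{D})$ spanned by the equivalences. This subcategory is weakly equivalent to $\qcat{D}$ and receives its directions from it. The dual of \cite[Proposition 1.3.4.7]{HA} now gives $L(\QCat_n) \simeq \Dir_n$, and Theorem~\ref{thm:several} finishes the proof.
\end{proof}

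\subsection{Consequences}

\begin{corollary}\label{cor:discrete}
\leavevmode
\begin{enumerate}
\item The space of finitely cocomplete $(\infty,2)$-categories with underlying quasicategory $\qcat{C}$ is discrete. Each of them is determined by the class of diagrams $T \to \Ho \qcat{C}$ that are isomorphic to its cylinders.
\item Let $\qcat{C}_\bullet \from K \to \Rex$ be any diagram, and choose such an enhancement of each $\qcat{C}_k$. The space of lifts of $\qcat{C}_\bullet$ to $\Mod_1$ that extend these choices is contractible if every edge of $K$ induces a functor of homotopy categories preserving the classes in (1). Otherwise it is empty.
\end{enumerate}
\end{corollary}

\begin{proof}
The poset $T$ is freely generated by a graph. Hence two diagrams $T \to \qcat{C}$ are equivalent as soon as they become isomorphic in $\Ho \qcat{C}$. Both parts now follow from Theorem~\ref{thm:reconstruction}, since $\Dir_1 \to \Rex$ is an inclusion of components on mapping spaces.
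\end{proof}

\begin{corollary}\label{cor:monoidal}
Let $\qcat{C}$ be an algebra in $\Rex$ over an $\infty$-operad $\qcat{O}$, and choose a direction on its underlying quasicategory for each color. If all operations preserve cylinders in each variable, then the space of lifts of $\qcat{C}$ to an $\qcat{O}$-algebra in $\Mod_1$ with these directions is contractible. Otherwise it is empty.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:several}, the internal hom of $\Mod_1$ is the quasicategory of directed functors and all natural transformations. Its cylinders are the pointwise ones. By currying, the space of multimorphisms $(\qcat{C}_1,\dots,\qcat{C}_k) \to \qcat{D}$ in $\Mod_1$ is a union of components of the corresponding space for $\Rex$. It consists of the functors that are directed in each variable. A map of $\infty$-operads into $\Rex$ with chosen lifts of the colors therefore lifts exactly when all operations lie in these components, and then uniquely.
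\end{proof}

For the last statement put $\qcat{V}_n = \Ind(\F^{\otimes n}) \simeq \Cat^{\otimes n}$. This is the quasicategory of presheaves on $\Delta^n$ that are complete Segal spaces in each variable, with the cartesian product. For $\cat{C} \in \CofCat_n$ the quasicategory $\Ind(L\cat{C})$ is a presentable $\qcat{V}_n$-module, so $L\cat{C}$ is enriched in $\qcat{V}_n$ \cite{GH}.

\begin{corollary}\label{cor:all}
To every small $(\infty,n+1)$-category $\qcat{A}$ one can assign an $n$-fold directed cofibration category $\cat{C}_{\qcat{A}}$ and a class $O_{\qcat{A}}$ of its objects, closed under weak equivalences, with the following properties.
\begin{enumerate}
\item The full enriched subcategory of $L\cat{C}_{\qcat{A}}$ spanned by $O_{\qcat{A}}$ is equivalent to $\qcat{A}$.
\item The space of functors $\qcat{A} \to \qcat{B}$ is equivalent to the space of those morphisms $\cat{C}_{\qcat{A}} \to \cat{C}_{\qcat{B}}$ of $L(\CofCat_n)$ that carry $O_{\qcat{A}}$ into $O_{\qcat{B}}$.
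\end{enumerate}
\end{corollary}

\begin{proof}
Complete $n$-fold Segal spaces form a full subcategory of $\qcat{V}_n$ that is closed under products \cite[\S 2]{JS}. Since $(\infty,n+1)$-categories are categories enriched in $(\infty,n)$-categories \cite{Ha}, they form a full subcategory of the $\qcat{V}_n$-enriched categories.

We describe an enriched category by its presheaves with the representables marked, as in Reutter and Zetto \cite{RZ}. The enriched presheaves on $\qcat{A}$ form a presentable $\qcat{V}_n$-module $\qcat{P}(\qcat{A})$ with the following properties \cite{Hi,He1}. The Yoneda embedding is fully faithful. The representables generate under colimits and the action, and the enriched hom out of a representable preserves colimits. Colimit preserving module maps from $\qcat{P}(\qcat{A})$ to a presentable module correspond, by restriction, to enriched functors out of $\qcat{A}$.

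Let $\qcat{C}_{\qcat{A}}$ be the closure of the representables under finite colimits and the action of $\F^{\otimes n}$. Its objects are compact and generate, so $\Ind \qcat{C}_{\qcat{A}} \simeq \qcat{P}(\qcat{A})$. Hence the module maps $\qcat{C}_{\qcat{A}} \to \qcat{C}_{\qcat{B}}$ that preserve representables correspond to enriched functors $\qcat{A} \to \qcat{B}$. By Theorem~\ref{thm:main}, $\qcat{C}_{\qcat{A}}$ is presented by some $\cat{C}_{\qcat{A}} \in \CofCat_n$. Let $O_{\qcat{A}}$ consist of the objects that become representable.
\end{proof}

\end{document}
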